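\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Grafting and components of real sections]{Grafting and the components of real holomorphic sections of the Deligne--Hitchin moduli space}
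\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multicurve on a compact Riemann surface determines, by grafting, a real holomorphic section of the Deligne--Hitchin moduli space and a hyper-K\"ahler manifold of nearby real sections. Heller proposed that these sections label the connected components of the space of real sections. We show that this fails on every Riemann surface of genus $g\geq3$. On an open subset of Teichm\"uller space a single component contains infinitely many grafting sections. If the Riemann surface is allowed to vary, the grafting sections of all non-empty multicurves lie in one component.
\end{abstract}

\maketitle

\section{Introduction}

The points of a hyper-K\"ahler manifold appear in its twistor space as real holomorphic sections, the twistor lines, and the metric can be read off from them \cite{HKLR}. For Hitchin's moduli space of solutions of the self-duality equations on a compact Riemann surface $\Sigma$ \cite{Hi87}, the twistor space is the Deligne--Hitchin moduli space, whose definition is purely complex analytic. Simpson \cite{Si97} asked whether it has real sections besides the twistor lines. It does: examples were found in \cite{HH,BHR}, and examples of arbitrarily large energy in \cite{HSW}. This leaves the problem of describing the components of the space $\cR(\Sigma)$ of all real sections.

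Heller \cite{He} attached a real section to every multicurve $\cC$, using the projective structure on $\Sigma$ obtained by grafting along $\cC$. He proved that the real sections near this \emph{grafting section} form a hyper-K\"ahler manifold. Its points are solutions of the self-duality equations which are singular along curves isotopic to $2\cC$. He conjectured that multicurves parametrise the components of $\cR(\Sigma)$. The question whether different multicurves give different components was left open in \cite[Remark 4.2]{He}, where it is observed that this would follow if the singular set were a deformation invariant.

The purpose of this paper is to answer that question. The answer is negative on \emph{every} Riemann surface of genus $g\geq3$. There are always infinitely many pairs of pants with boundary $\gamma_1,\gamma_2,\gamma_3$ such that grafting along $\gamma_1$ and grafting along $\gamma_2+\gamma_3$ give the same component. Hence not even the number of singular curves is an invariant. On a non-empty open set of Riemann surfaces, one component contains the grafting sections of all non-empty multicurves supported on a given pants decomposition. Finally, over Teichm\"uller space all non-empty multicurves give the same component. In this sense all of Heller's new hyper-K\"ahler manifolds belong to a single deformation class. These three statements form Theorem \ref{MT}.

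The proof takes place at large Higgs fields. We start from a twistor line whose Higgs field has determinant close to a large Strebel differential. Inside finitely many small discs in $\C P^1$ we replace its monodromy by an explicit holomorphic family, and outside these discs we compensate by a $\lambda$-dependent twist along the cylinders. The resulting real sections depend on discrete data. These data change in a controlled way when three special points of $\C P^1$ collide. A sequence of collisions, combined with a half turn around the differentials with a double zero, changes the multicurve. The two ends of the sequence are singular solutions of the sinh-Gordon equation, and a continuity argument carries them to grafting sections.

Several ideas come from earlier work. The use of Fenchel--Nielsen coordinates along Strebel differentials follows \cite{GMN,HN}, and the asymptotics of harmonic metrics are taken from \cite{MSWW,MS}. The closest construction of real sections is the one in \cite{HSW}, where singular solutions are glued on $\Sigma$; our gluing is done on $\C P^1$. Our discrete choices resemble the choice of a factorisation in \cite{Hi79}, and the rational twists resemble the source terms of excited states in the thermodynamic Bethe ansatz \cite{DT}. That branch points can be used to change a grafting is a theorem of Calsamiglia, Deroin and Francaviglia \cite{CDF}. It is not used here, but it suggested the result.

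\section{Background material}

Throughout, $\Sigma$ has genus $g\geq3$ and $n=3g-3$.

\subsection{Real sections and grafting}\label{ss:real}
Let $\mathcal M_{DH}\to\C P^1$ be the Deligne--Hitchin moduli space of stable $\SL(2,\C)$ $\lambda$-connections; see \cite{Si97,BHR,BBHR}. Locally in $\lambda$, a holomorphic section is a holomorphic family of irreducible flat connections $\nabla^\lambda$. The $(1,0)$-part may have a simple pole at $\lambda=0$ and the $(0,1)$-part one at $\lambda=\infty$, and the residues define stable Higgs bundles. Put $\tau\lambda=-1/\bar\lambda$. The section is \emph{real} if $\overline{\nabla^{\tau\lambda}}\cong\nabla^\lambda$, and \emph{symmetric} if $\nabla^{-\lambda}\cong\nabla^\lambda$. The space $\cR(\Sigma)$ of real sections has the compact-open topology.

A multicurve $\cC$ is a sum, with non-negative integer weights, of isotopy classes of disjoint essential simple closed curves. By Tanigawa's theorem \cite{Ta}, exactly one projective structure $P_\cC$ on $\Sigma$ arises from a hyperbolic surface by $2\pi$-grafting along $\cC$, and it depends continuously on $\Sigma$. Its monodromy preserves a circle. The preimage of this circle under the developing map consists of the \emph{real curves}, which are isotopic to $2\cC$. Conversely, a projective structure with real monodromy whose real curves are isotopic to $2\cC$ equals $P_\cC$. Indeed, the complement of the real curves is a complete hyperbolic surface, and removing its funnels undoes the grafting \cite{Fa,Go87}. The monodromy of $P_\cC$, as a constant family over $\C^*$, extends to a real section \cite{He}. This is the grafting section of $\cC$. There is one for each lift of the monodromy to $\SL(2,\C)$, that is, for each spin structure.

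The group $H^1(\Sigma,\Z_2)$ acts on $\cR(\Sigma)$ and permutes these sections transitively. We write $\cC\sim\cC'$ if some component of $\cR(\Sigma)$ contains grafting sections of both $\cC$ and $\cC'$. This is an equivalence relation.

\begin{remark}\label{rem:lift}
We shall construct real families of $\PSL(2,\C)$-connections which are topologically trivial on $\Sigma$. As $\C P^1$ is simply connected, such a family has $2^{2g}$ lifts to sections of $\mathcal M_{DH}$. The real structure acts on the lifts by an element of $H^1(\Sigma,\Z_2)$, which is constant under deformation. So if one member of a connected set of real families has a real lift, then all lifts are real, and each component of the set of lifts projects onto the whole set.
\end{remark}

\subsection{Strebel differentials}
Let $\cP=\{\gamma_1,\dots,\gamma_n\}$ be a pants decomposition. For any heights $h_j>0$ there is a unique holomorphic quadratic differential whose horizontal foliation consists of cylinders with cores $\gamma_j$ and heights $h_j$, and it depends continuously on the heights \cite[\S21]{St}. Let $\cQ$ be the connected set of these differentials, and let $\ell_j$ be the circumferences. The critical graph has one component in each pair of pants. This component has two simple zeros, unless one of the three circumferences is the sum of the other two. In that case it is a figure eight with one double zero. We call these loci \emph{walls}, and the components of their complement in $\cQ$ \emph{chambers}.

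For $q$ near $\cQ$ the curves $\gamma_j$ are still cores of flat cylinders. Put $Z_j=\oint_{\gamma_j}\sqrt q$, with $\Re Z_j>0$.

\begin{lemma}\label{lem:Z}
The $Z_j$ are holomorphic coordinates on $H^0(\Sigma,K^2)$ near every point of $\cQ$, and $\cQ$ is locally the set where all $Z_j$ are real.
\end{lemma}

\begin{proof}
Suppose that $dZ(\dot q)=0$, and consider $\dot q/\sqrt q$ on the normalised spectral curve. Its residues over double zeros are combinations of the $dZ_j(\dot q)$, so it is holomorphic. Its periods vanish on the lifts of the $\gamma_j$, which cut the spectral curve into planar pieces. By the bilinear relations it is zero. The second claim follows from invariance of domain.
\end{proof}

\subsection{Fenchel--Nielsen coordinates}
For the facts on traces used here see \cite{Go09}. Fix a spin bundle $S$, and with it a lift of the Fuchsian representation. The product of the three boundary traces of a pair of pants is then negative. We always multiply the monodromy along $\gamma_j$ by the sign of this Fuchsian trace. The boundary monodromies of a pair of pants $Y$ then satisfy $M_1M_2M_3=-1$. With $t_j=\tr M_j=2\cosh\eta_j$ we have
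\[
H:=\tr(M_1M_2M_1^{-1}M_2^{-1})-2=\prod_{\pm,\pm}2\cosh\tfrac12(\eta_1\pm\eta_2\pm\eta_3).
\]
Where $H\neq0$, the representations with given traces are irreducible and form one free $\PSL(2,\C)$-orbit. Where $H=0$ there is an invariant line. On it $M_j$ acts by $e^{\epsilon_j\eta_j}$, for signs with $\sum\epsilon_j\eta_j\in\pi i+2\pi i\Z$. We call $\epsilon$ the \emph{type} of the line.

Orient $\gamma_1$, and let $Y$ and $Y'$ be the pairs of pants on its left and right; they may coincide. Let $\psi^\pm$ be eigenvectors of $M_1$ with eigenvalues $e^{\pm\eta_1}$. Put $W(\psi)=\psi\wedge M_2\psi$, and define $W'$ and $H'$ from $Y'$ in the same way. A computation in the basis $\psi^\pm$ gives
\begin{equation}\label{eq:WW}
W(\psi^+)W(\psi^-)=H\Big(\frac{\psi^+\wedge\psi^-}{2\sinh\eta_1}\Big)^2 .
\end{equation}
We use the twist coordinate
\[
x_1=-W'(\psi^+)/W(\psi^+).
\]
If $x_1^-$ is the same expression for $\psi^-$, then $x_1x_1^-=H'/H$. Regluing along $\gamma_1$ by $\psi^\pm\mapsto F^{\pm1/2}\psi^\pm$ multiplies $x_1$ by $F$ and preserves the other coordinates. Hence $(\eta_j,x_j)_j$ determine a $\PSL(2,\C)$-representation up to conjugacy, as long as no $\sinh\eta_j$ and no $H$ vanishes.

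\section{Real holomorphic sections via the sinh-Gordon equation}\label{sec:sinh}

This section gives a criterion for a real section to lie in the component of a grafting section.

\subsection{Construction of symmetric sections}
The Higgs fields $\Phi=\left(\begin{smallmatrix}0&q\\1&0\end{smallmatrix}\right)$ on $S\oplus S^*$ form the Hitchin section. Let $\rho$ be a smooth hermitian form on $S$, which may change sign, such that
\begin{equation}\label{eq:rho}
\rho\rho_{z\bar z}-|\rho_z|^2=|q|^2\rho^4-1 .
\end{equation}
On its zero set $\Gamma$ we have $|\rho_z|=1$, so $\Gamma$ consists of disjoint smooth closed curves. Away from $\Gamma$, the function $u=-\log|\rho|$ satisfies $u_{z\bar z}=e^{2u}-|q|^2e^{-2u}$. This is the self-duality equation for the metric $\diag(\rho,\rho^{-1})$. The strong maximum principle for $\log(|q|\rho^2)$ gives
\begin{equation}\label{eq:mu}
|q|\rho^2<1 .
\end{equation}
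Differentiating \eqref{eq:rho} shows that $T=-\rho_{zz}/\rho$ is smooth and that
\begin{equation}\label{eq:T}
T_{\bar z}=-\bar qq_z\rho^2-4|q|^2\rho\rho_z .
\end{equation}
Put $\mu=\bar q\rho^2$. The second component $\psi$ of a parallel section of $\nabla+\lambda^{-1}\Phi+\lambda\Phi^*$ satisfies
\begin{equation}\label{eq:scalar}
\psi_{zz}=(\lambda^{-2}q-T)\psi,\qquad \psi_{\bar z}=\lambda^2(\mu\psi_z-\tfrac12\mu_z\psi).
\end{equation}
This system is smooth across $\Gamma$. In the unknowns $(-\lambda\psi_z,\psi)$ it is a family of $\lambda$-connections which equals $\Phi$ at $\lambda=0$. For $0<|\lambda|\leq1$ the quotient of two solutions develops a projective structure with Beltrami coefficient $\lambda^2\mu$, so the monodromy is irreducible. The quaternionic structure of the self-duality solution is
\begin{equation}\label{eq:J}
\cJ\psi=-\overline{\lambda(\rho\psi_z-\rho_z\psi)},
\end{equation}
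which is also smooth across $\Gamma$. We obtain a real symmetric section $s_\rho$.

\begin{definition}
A real symmetric section $s$ is called regular if it is given by a family of connections on a bundle $\cV\to\Sigma\times\C P^1$ with trivial determinant such that:
\begin{enumerate}
\item $s(0)$ lies in the Hitchin section, and the symmetry is realised by an involution $\iota$ of $\cV$ which equals $\diag(1,-1)$ at $\lambda=0$;
\item the reality is realised by an antilinear map $\cJ$, compatible with the determinant, with $\cJ^2=-1$ and $\cJ\iota=-\iota\cJ$;
\item for every $z\in\Sigma$, evaluation at $\lambda=0$ maps the $\iota$-invariant holomorphic sections of $\cV_z=\cV|_{\{z\}\times\C P^1}$ isomorphically onto $S_z$, and some $\cV_z$ is trivial.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reg}
The regular sections are exactly the sections $s_\rho$. They form an open subset of the real symmetric sections, and $\pm\rho$ depends continuously on $s$.
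\end{lemma}

\begin{proof}
For $s_\rho$ the bundle $\cV_z$ is trivial if $z\notin\Gamma$. If $z\in\Gamma$, the section $\psi\mapsto\psi(z)$ of $\cV_z^*\cong\cV_z$ has no zero in $\C$, and by \eqref{eq:J} it has a simple zero at $\infty$. So it spans the invariant sections of $\cV_z\cong\cO(1)\oplus\cO(-1)$. Thus $s_\rho$ is regular.

Let $s$ be regular. For $v\in S_z$ let $\hat v$ be the invariant section with $\hat v(0)=v$, and put
\begin{equation}\label{eq:rhodef}
\rho(v,v)=\hat v\wedge\cJ\hat v\in\R .
\end{equation}
The invariant part of the cohomology of $\cV_z$ has Euler characteristic $1$, so the invariant part of $H^1$ vanishes. Therefore (3) is an open condition, and $\rho$ is real analytic in $z$ and continuous in $s$. Conditions (1) and (2) are open because stable objects have only the automorphisms $\pm1$. The set $\{\rho\neq0\}$ is non-empty, hence dense. On it $\hat v$ and $\cJ\hat v$ trivialise $\cV$, and the family takes the form $\nabla+\lambda^{-1}\Phi+\lambda\Phi^*$ for the metric $\diag(\rho,\rho^{-1})$. So \eqref{eq:rho} holds, and $\psi=\hat v\wedge\Psi$ solves \eqref{eq:scalar} for every parallel section $\Psi$. By density both statements hold on all of $\Sigma$, and $s=s_\rho$.
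\end{proof}

\subsection{Scaling down the Higgs field}

\begin{lemma}\label{lem:open}
If $q\neq0$, evaluation at $\lambda=0$ is a local homeomorphism, near $s_\rho$, from the real symmetric sections to the Hitchin section.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the normal bundle of $s_\rho$, and let $\mathcal N'\subset\mathcal N$ be the sheaf of sections vanishing at $0$ and $\infty$. The Goldman form identifies $\mathcal N'$ with $\mathcal N^*$. Both it and $d\lambda/\lambda$ are invariant under the symmetry. By Serre duality the invariant parts of $H^0(\mathcal N')$ and $H^1(\mathcal N')$ are therefore dual. If they vanish, the implicit function theorem shows that $(s(0),s(\infty))$ are local coordinates on the symmetric sections, and the lemma follows by taking real points.

The construction \eqref{eq:rhodef} applies equally to first order deformations. So it suffices to show that a smooth real solution $\dot\rho$ of the linearisation of \eqref{eq:rho} with $\dot q=0$ vanishes. Put $\dot u=-\dot\rho/\rho$. By \eqref{eq:mu},
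\[
V=\dot u_{\bar z}/u_{z\bar z}
\]
defines a smooth vector field on $\Sigma$. Away from the zeros of $q$ we use coordinates with $q=dz^2$. Then $u>0$, $u_{z\bar z}=2\sinh2u$ and $\dot u_{z\bar z}=4\dot u\cosh2u$. Hence $\dot u=u_zV+\frac12\tanh(2u)V_z$, and applying $\partial_{\bar z}$ gives
\begin{equation}\label{eq:V}
(\tanh(2u)V_z)_{\bar z}+2u_zV_{\bar z}=0 .
\end{equation}
Near $\Gamma$ this reads $\rho V_{z\bar z}-2\rho_zV_{\bar z}=O(\rho^4)$. Thus $\bar\partial V$ vanishes to second order along $\Gamma$, and $\rho^{-2}\bar\partial V$ is smooth on $\Sigma$. Multiplied by $\sinh 2u$, equation \eqref{eq:V} becomes
\[
\big((1-\operatorname{sech}2u)V_z\big)_{\bar z}+\big((\cosh2u-1)V_{\bar z}\big)_z=0 ,
\]
and both brackets are smooth across $\Gamma$. Multiply by $\bar V$ and integrate over the complement of discs of radius $\varepsilon$ around the zeros of $q$. The boundary terms are $O(\varepsilon)$, because the vector field and $\rho^{-2}\bar\partial V$ are smooth. Both coefficients are positive, so $V$ is locally constant. Hence the function $q(V,V)$ is constant. It vanishes at the zeros of $q$, so $V=0$ and $\dot u=0$.
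\end{proof}

\begin{lemma}\label{lem:closed}
The solutions of \eqref{eq:rho} with $q$ in a compact set and $\Gamma$ isotopic to $2\cC$ form a compact subset of $C^\infty$.
\end{lemma}

\begin{proof}
Let $d=\min(1,\operatorname{dist}(\cdot,\Gamma))$. On a component of $\Sigma\setminus\Gamma$ the metric $\rho^{-2}|dz|^2$ is complete, with curvature at least $-4$. The lifts of the component to the universal cover of $\Sigma$ are simply connected. Yau's Schwarz lemma and Koebe's theorem give $|\rho|\leq Cd$. The Keller--Osserman estimate for $u_{z\bar z}\geq e^{2u}-|q|$ gives $|\rho|\geq d/C$. The interior gradient estimate now gives $|du|\leq C/d$, so $\rho$ is uniformly Lipschitz. By \eqref{eq:T}, $T$ is the sum of a holomorphic quadratic differential $Q$ and a term which is bounded in $C^{0,\alpha}$. If $Q$ stays bounded along a sequence, then $\rho_{zz}=-T\rho$ and \eqref{eq:T} bound all derivatives, and we are done.

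Suppose that $Q\to\infty$. Then $\rho_{zz}=-T\rho$ and the Lipschitz bound force $\rho\to0$ uniformly. Consider the projective structures \eqref{eq:scalar} at $\lambda=1$. Their monodromy commutes with the real structure $\iota\cJ$, and by \eqref{eq:rhodef} their real curves are $\Gamma$. So they are graftings along $\cC$. Their conformal structures tend to $\Sigma$, since $\mu\to0$. By Tanigawa's theorem their Schwarzian derivatives are bounded. Hence their developing maps are injective on discs of a fixed radius. On the other hand, rescale \eqref{eq:scalar} by $\|Q\|^{1/2}$ at a point where a limit of $Q/\|Q\|$ does not vanish. In a suitable coordinate the system converges to $\psi_{ww}=-\psi$, $\psi_{\bar w}=0$. Its developing map $\tan w$ is not injective, a contradiction.
\end{proof}

\begin{proposition}\label{prop:down}
If $\Gamma$ is isotopic to $2\cC$, then the component of $s_\rho$ in $\cR(\Sigma)$ contains a grafting section of $\cC$.
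\end{proposition}

\begin{proof}
For $q=0$, the system \eqref{eq:scalar} is a projective structure on $\Sigma$ with real curves $\Gamma$, and $s_\rho$ is a grafting section. For $q\neq0$, Lemmas \ref{lem:reg}--\ref{lem:closed} continue $\rho$ to a path of solutions for $tq$, $0<t\leq1$, which accumulates at a solution with $q=0$.
\end{proof}

\section{Real holomorphic sections via Strebel differentials}\label{sec:glue}

Fix a pants decomposition $\cP$. We work with differentials $q$ such that $q/R^2$ lies in a fixed compact set of differentials with simple zeros, sufficiently close to a fixed compact subset of $\cQ$. The number $R$ is large, and $C$ denotes constants independent of $R$. A quantity is \emph{tame} if it is $O(R^C)$, and \emph{negligible} if it is $O(e^{-R/C})$. We write $\approx$ for equality up to a negligible error.

\subsection{Twistor lines with large Higgs field}
Let $\sigma=\Phi/\sqrt q$. Choose closed real odd $1$-forms $\alpha_j$ on the spectral curve which vanish near the branch points and are dual to the lifts of the $\gamma_k$. For $\theta$ in a bounded subset of $\R^n$, add the $(0,1)$-part of $i\sum\theta_j\sigma\alpha_j$ to the holomorphic structure of $S\oplus S^*$. The result is a stable Higgs bundle, whose twistor line we call \emph{the twistor line at} $(q,\theta)$. We use two known facts about its harmonic metric.
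\begin{itemize}
\item $|\Phi|\leq CR$, where $C$ depends only on $\Sigma$ and a bound for $q/R^2$ \cite[Lemma 2.7]{Si92}.
\item On compact sets without zeros of $q$, the metric agrees with $h_\infty=\diag(|q|^{-1/2},|q|^{1/2})$ up to a relative error which is negligible with all derivatives. This is proved in \cite{MSWW}, and uniformly in compact families in \cite{MS}.
\end{itemize}
The connections defined by $h_\infty$ are diagonal with respect to the eigenlines of $\Phi$. For suitable signs of the $\alpha_j$, their exponents along the $\gamma_j$ are
\[
\eta_j^0(\lambda)=\lambda^{-1}Z_j+i\theta_j+\lambda\bar Z_j .
\]
Along a closed flat geodesic the norms of their parallel eigenvectors grow at a constant rate. So a perturbation of small $L^1$-norm $\varepsilon$ changes the monodromy by $O(\varepsilon e^{|\Re\eta_j^0|})$. This gives:
\begin{equation}\label{eq:pert}
\begin{gathered}
\text{if $\eta_j^0$ keeps a fixed distance from $\pi i\Z$, the perturbation}\\
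\text{changes $\eta_j$ and the eigenlines by $O(\varepsilon)$.}
\end{gathered}
\end{equation}

A \emph{charge} is one of the affine functions $\pm\eta_j+k\pi i$, or a \emph{pants charge} $\sum\epsilon_j\eta_j+(2k+1)\pi i$, where $k\in\Z$ and the sum runs over the boundary of a pair of pants. On $\eta^0$ a charge $\chi$ takes the value $\chi^0=\lambda^{-1}Z_\chi+i\theta_\chi+\lambda\bar Z_\chi$. This function has two zeros $\zeta_\chi$ and $\zeta_{-\chi}=\tau\zeta_\chi$, labelled so that $\Im(Z_\chi/\zeta_\chi)>0$. If $|\zeta_\chi|=e^a$, a second charge $\chi'$ has there the value
\begin{equation}\label{eq:value}
-2\cosh a\,\frac{\Im(Z_{\chi'}\bar Z_\chi)}{|Z_\chi|}+i\Big(\theta_{\chi'}-\theta_\chi\Re\frac{Z_{\chi'}}{Z_\chi}\Big).
\end{equation}

When pants charges are used, they belong to one fixed pair of pants $Y$ with three distinct boundary curves $\gamma_1,\gamma_2,\gamma_3$, oriented as $\partial Y$. Since $g\geq3$, no other pair of pants has the same charges.

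We modify the twistor line in finitely many disjoint pairs of discs $D,\tau D$ of radius comparable to $r/R$, where $r$ is a small constant. We require that the charges which vanish in $D$ do so in $\frac14D$, and that all other charges are much larger than $r$ on $D$. Up to sign, the charges vanishing in $D$ will be
\begin{itemize}
\item[(N)] some of $\eta_1,\dots,\eta_n$, at the points $\zeta_{\eta_j}$; or
\item[(H)] one pants charge of $Y$; or
\item[(T)] $\eta_1$, at $\zeta_{\eta_1}$, and two pants charges $\eta_1\pm\varsigma$ of $Y$.
\end{itemize}
We call $D\setminus\frac12\bar D$ the \emph{annulus} of $D$. Let $\Omega$ be the complement in $\C P^1$ of the discs $\frac12\bar D$ and their images under $\tau$.

\begin{lemma}\label{lem:tw}
On each annulus the twistor line has $\eta_j\approx\eta_j^0$. Its twist coordinates $x_j^0$ and its monodromy have the following properties.
\begin{enumerate}
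\item Up to a factor $\approx1$, $x_j^0$ is the product of a unit on $D$ and a bounded number of factors $(\lambda-\lambda_*)^{\pm1}$ with $\lambda_*\in\frac13D$.
\item If $\zeta_{\eta_j}\in D$, then $|x_j^0|^2|H/H'|\geq e^{R/C}$ on the annulus.
\item If $D$ has type (H) and contains $\zeta_\chi$, then at the zero of $H$ the type of the invariant line is given by the coefficients of $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:pert}.

(1) The monodromy along a fixed loop is $O(e^{CR})$. By \eqref{eq:WW},
\begin{equation}\label{eq:crude}
\big|\log|x_j|\big|\leq CR
\end{equation}
wherever $|H|$, $|H'|$ and $|\sinh\eta_j|$ are at least $e^{-CR}$. These functions have at most four zeros in $D$, and the two branch points of $\eta_j$, if present, are negligibly close. Group the zeros into clusters of negligible diameter, surrounded by disjoint ring domains of modulus at least $R/C$. By \eqref{eq:crude}, the winding numbers of $x_j^0$ around the clusters are bounded, and the remaining principal parts of $\log x_j^0$ are negligible on the annulus.

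(2) In a flat coordinate $z$ on the cylinder, $|\psi^\pm|$ is proportional to $\exp(\pm\Re((\lambda^{-1}+\bar\lambda)z))$, up to a factor $\approx1$. So the flux of $\log|\psi^\pm|$ through $\gamma_j$ from left to right is
\begin{equation}\label{eq:flux}
\approx\pm(1+|\lambda|^2)\Im(Z_j/\lambda).
\end{equation}
Normalise $\psi^\pm$ in the middle of the cylinder. Near $\zeta_{\eta_j}$, the section $\psi^+$ decays by a factor $e^{-R/C}$ towards the left end, and $\psi^-$ does so towards the right end. Given $\delta>0$, parallel transport along the critical graph is $O(e^{C\delta R})$ once $q/R^2$ is close enough to $\cQ$. Indeed, $\lambda$ is then close to $-i$, the limiting connection is nearly unitary along horizontal paths, and $|\Phi|\leq CR$ controls $\delta$-neighbourhoods of the zeros. For small $\delta$ it follows that $W(\psi^+)$ and $W'(\psi^-)$ are negligible. Now apply \eqref{eq:WW} to $W'$.

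(3) For a parallel section $\psi$ of the twistor line,
\begin{align*}
\partial_z|\psi|^2&=-(\lambda^{-1}+\bar\lambda)\langle\Phi\psi,\psi\rangle,\\
\partial_{\bar z}\partial_z|\psi|^2&=(1+|\lambda|^2)\big(|\Phi^*\psi|^2+|\lambda|^{-2}|\Phi\psi|^2\big).
\end{align*}
By the Cauchy--Schwarz inequality, $\log|\psi|$ is subharmonic. If $\psi$ spans an invariant line of type $\epsilon$ over $Y$, then \eqref{eq:flux} shows that $\Im(\sum\epsilon_jZ_j/\lambda)\geq0$ up to a negligible error. This excludes the type of $-\chi$.
\end{proof}

\subsection{The exterior problem}
Let $\Sigma'$ be the complement of small discs around the zeros of $q$, of radius independent of $R$. We assume that it contains the supports of the $\alpha_j$ and the middle parts of the cylinders. Replace the harmonic metric by a negligibly different one which equals $h_\infty$ on $\Sigma'$. The associated family of connections has negligible curvature, and on $\Sigma'$ it is flat and diagonal. Given holomorphic functions $F_j\colon\Omega\to\C^*$, cut along the $\gamma_j$ and reglue the two eigenlines by $F_j^{\pm1/2}$. This gives a family $\nabla_F$ of $\PSL(2,\C)$-connections over $\Omega$. All auxiliary choices are made continuously along the paths of differentials used below.

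\begin{lemma}\label{lem:ext}
Let $F_j^{\pm1}$ be tame, and let $e_j$ be holomorphic on $\Omega$ with $|e_j|\leq R^{-L}$, where $L$ is large. Then there is a holomorphic family of stable flat connections
\[
\nabla(e,F)\approx\nabla_F+\sum e_j\sigma\alpha_j
\]
over $\Omega$, whose coordinates on the annuli satisfy
\begin{equation}\label{eq:ext}
\eta_j\approx\eta_j^0+e_j,\qquad \log\frac{x_j}{x_j^0F_j}\approx O(R^C\|e\|).
\end{equation}
It depends holomorphically on $(e,F)$ and continuously on $(q,\theta)$. The construction commutes with shrinking $\Omega$, with the real structure
\[
(e,F)\mapsto\big(-\overline{e\circ\tau},\,1/\overline{F\circ\tau}\big),
\]
and, if $\theta=0$, with the symmetry $(e,F)\mapsto(-e(-\lambda),1/F(-\lambda))$.
\end{lemma}

\begin{proof}
We use H\"older norms for $R^2$ times a fixed metric on $\Sigma$. Since $|\Phi|\leq CR$, all data have bounded geometry. Let $\mathcal B^1$ be the space of holomorphic families over $\Omega$ of adjoint-valued $1$-forms with the poles allowed in \S\ref{ss:real}. Let $\mathcal B^2$ be the corresponding space of $2$-forms, with at most simple poles at $0$ and $\infty$. We first construct a tame right inverse of $d^{\nabla_F}\colon\mathcal B^1\to\mathcal B^2$.

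Suppose that $F=1$, and put
\[
p_+X=\partial X+\lambda[\Phi^*,X],\qquad p_-X=-\bar\partial X-\lambda^{-1}[\Phi,X].
\]
Then $d^{\nabla_1} p_\pm X\approx\Box X:=\bar\partial\partial X+[\Phi\wedge[\Phi^*,X]]$, and $\Box$ does not depend on $\lambda$. Up to a negligible error, its quadratic form is a multiple of $\|\nabla X\|^2+\|[\Phi,X]\|^2+\|[\Phi^*,X]\|^2$. This controls $\|X\|_{L^2}^2$ uniformly. On $\Sigma'$ the commutators control the off-diagonal part. The diagonal part is an odd function on a connected double cover, so the Poincar\'e inequality applies. Kato's inequality extends the bound over the remaining discs. Thus $\Box^{-1}$ is tame. For $b\in\mathcal B^2$ write $\Box^{-1}b=\lambda^{-1}X_-+X_0(\lambda)+\lambda X_+$, with $X_\pm$ independent of $\lambda$ and $X_0$ regular. Then
\[
p_+(\lambda^{-1}X_-+\tfrac12X_0)+p_-(\tfrac12X_0+\lambda X_+)\in\mathcal B^1
\]
defines a right inverse up to a negligible error.

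On $\Sigma'$ the operator $\Box$ preserves the off-diagonal part and has a potential of size $R^2$ there. By the maximum principle, the off-diagonal part of $\Box^{-1}b$ is negligible at a fixed distance from $\operatorname{supp}b$ and $\partial\Sigma'$. So if $b$ vanishes near the cuts, we may cut off this part there. The result is diagonal near the cuts, and hence makes sense for every $F$. The cuts can be moved within the cylinders by a tame gauge transformation. Two systems of cuts and a partition of unity therefore give an approximate right inverse for $\nabla_F$. A Neumann series makes it an exact one, $P$.

The form $v=\sum e_j\sigma\alpha_j$ is closed and diagonal. Flatness of $\nabla_F+v+Pb$ thus reads
\[
b=-\operatorname{curv}(\nabla_F)-[v\wedge Pb]-\tfrac12[Pb\wedge Pb].
\]
This has a unique small solution, which is negligible. Each step has the stated dependence on the data and the stated invariance.

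The estimate for $\eta_j$ follows from \eqref{eq:pert}. Now fix $\lambda$ in an annulus. The construction above, using $p_+$ alone, gives a tame right inverse at this $\lambda$. Hence the flat connections within distance $R^{-C}$ of $\nabla_F$ form a holomorphic graph over a ball in $\ker d^{\nabla_F}$. By \eqref{eq:pert}, $x_j$ is holomorphic and non-zero on this ball, and it satisfies \eqref{eq:crude}. By the Borel--Carath\'eodory inequality, $\log x_j$ has tame derivative on a smaller ball. The twistor line, reglued by $F$ along its exact eigenlines, has twist coordinates $x_j^0F_j$. By \eqref{eq:pert} it is gauge equivalent to a connection $\approx\nabla_F$. This proves \eqref{eq:ext}.

It remains to prove stability, say for $|\lambda|\leq1$. Interpolate the metric across the cuts by a diagonal factor, and write the connection as $\nabla+\lambda^{-1}\Phi+\lambda\Phi^*$ with $\nabla$ unitary. Both self-duality equations then hold up to $O(\log R)$. Let $\Pi$ be the orthogonal projection onto an invariant line bundle of non-negative degree. Integrating the two equations against $\Pi$ gives the Chern--Weil bound $\|\nabla\Pi\|^2+\|[\Phi,\Pi]\|^2=O(\log R)$. But the eigenlines of $\Phi$ are exchanged along each circle in $\Sigma'$ around a zero of $q$. So each such circle contributes at least $R/C$ to the left hand side, a contradiction.
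\end{proof}

\subsection{The interior problem}
A \emph{filling} of $D$ is a holomorphic family of $\PSL(2,\C)$-representations of $\pi_1\Sigma$ over $D$. Our fillings are irreducible, since $H\neq0$ for all pairs of pants other than $Y$.

Let $D$ have type (N) or (H). Let $\nu_j,y_j$ be holomorphic functions on $D$, with $\nu_j$ close to $\eta_j^0$. In type (H), let $\lambda_*$ be the zero of the pants charge evaluated on $\nu$, and choose one of the two possible types $\epsilon$. If $\eta_j^0$ has no zero in $D$, put
\begin{equation}\label{eq:modelH}
\eta_j=\nu_j,\qquad
x_j=\begin{cases}e^{y_j}/(\lambda-\lambda_*)&\text{in type (H), if $j\leq3$ and $\epsilon_j=1$,}\\ e^{y_j}&\text{otherwise.}\end{cases}
\end{equation}
If $\eta_j^0$ has a zero in $D$, we drop the index $j$ and choose an integer $m\geq1$. Write $y=\nu\varphi-m\log c$, with $\varphi$ holomorphic and $\log c$ constant. Assume that $c$ is small, and put
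\begin{equation}\label{eq:modelN}
\eta=\sqrt{\nu^2-c},\qquad \xi=\nu+\eta,\qquad x=\sqrt{H'/H}\;(\xi^2/c)^m\,e^{\eta\varphi}.
\end{equation}
Here $\eta$ is the root close to $\nu$ on the annulus, $\sqrt H$ is the root close to $t_2+t_3$, and likewise for $H'$.

\begin{lemma}\label{lem:int}
These functions are the coordinates of a filling. Conversely, consider a filling with $\eta\approx\eta^0$ on the annulus which satisfies the inequality in Lemma \ref{lem:tw}(2). Then it has this form, with $\nu\approx\eta^0$ and $c\approx0$.
\end{lemma}

\begin{proof}
The traces are holomorphic on $D$. For a pair of pants with $H\neq0$ they determine a holomorphic family up to conjugation. In type (H) we diagonalise $M_2$. The traces determine the diagonal entries of $M_1$, and the product of its off-diagonal entries is a unit times $H$. The two types correspond to the two entries in which the zero of $H$ can be placed. By \eqref{eq:WW}, $W(\psi^+)$ has a simple zero for the curve $\gamma_j$ exactly if $\epsilon_j=1$. Regluing multiplies $x_j$ by an arbitrary unit. This accounts for \eqref{eq:modelH}.

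Suppose that $\eta^0_j$ has a zero. For any filling as in the statement, $\eta^2$ is holomorphic on $D$ and $\approx(\eta^0)^2$. So it equals $\nu^2-c$, where $-c$ is its critical value. Let $\hat D=\{\eta^2=\nu^2-c\}$. For $c\neq0$ this is a ring domain with coordinate $\xi$ and involution $\xi\mapsto c/\xi$. Since the adjacent pants are irreducible, $M=M_j$ is nowhere central. On both sides we can therefore choose unimodular frames with $\log M=\left(\begin{smallmatrix}0&\eta^2\\1&0\end{smallmatrix}\right)$. On the eigenvector $(\eta,1)$, the functions $W$ and $W'$ are units on $\hat D$. At $\eta=0$ the relation $M_1M_2M_3=-1$ gives $W=t_2+t_3$ and $W'=-(t_2'+t_3')$. So $f=x\sqrt{H/H'}$ is a unit on $\hat D$ with
\begin{equation}\label{eq:normone}
f(\xi)f(c/\xi)=1,\qquad f=1\text{ at both branch points}.
\end{equation}
The units with these properties are exactly the functions $(\xi^2/c)^me^{\eta\varphi}$, $m\in\Z$. They are also exactly the quotients $a(\xi)/a(c/\xi)$ of units $a$. Regluing by a unit $a\in\cO(\hat D)=\cO(D)[M]$ multiplies $x$ by this quotient, so all of them occur.

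Finally, assume $|f|>1$ on the annulus. If $c=0$, then $f$ is a unit on $D$ with value $1$ at the zero of $\nu$, which contradicts the minimum principle. So $c\neq0$. The mean of $\log|f|$ over a circle $|\xi|=\mathrm{const}$ is $m\log|\xi^2/c|$, whence $m\geq1$.
\end{proof}

In particular the twistor line has the form \eqref{eq:modelN}, with integers $m_j^0\geq1$. They are winding numbers, hence bounded by Lemma \ref{lem:tw}(1) and constant under deformation.

\subsection{Gluing}
\begin{definition}
A state consists of integers $k_1,\dots,k_n\geq0$ and a set of evenly many pants charges of $Y$, taken up to sign. These charges are called flipped.
\end{definition}

We call $(q,\theta)$ \emph{admissible} for a state if the points $\zeta_{\eta_j}$ lie in discs of type (N) and the zeros of the flipped charges lie in discs of type (H). On the former we use \eqref{eq:modelN} with $m=m_j^0+k_j$. On the latter we use the type opposite to that of the twistor line. On $\tau D$ we use the complex conjugates of the fillings of $D$.

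In each case we have a holomorphic map $(\nu,y)\mapsto(\eta,x)$ with
\begin{equation}\label{eq:model}
\eta_j\approx\nu_j,\qquad \log(x_j/X_j)\approx y_j+O(R^C\|\nu-\eta^0\|),
\end{equation}
where $X_j$ does not depend on $(\nu,y)$. For \eqref{eq:modelN}, $X$ is $\sqrt{H'/H}\,(2\eta)^{2m}$ evaluated on $\eta^0$, and \eqref{eq:model} holds as long as $R/C\leq\Re y\leq CR$.

First we solve the scalar factorisation problem
\begin{equation}\label{eq:F0}
x_j^0F_j^0=X_je^{y_j^0}\quad\text{on all annuli},
\end{equation}
with $F_j^0$ a unit on $\Omega$ and $y_j^0$ holomorphic on the discs. This is possible because the winding numbers of $X_j/x_j^0$ at $D$ and $\tau D$ are opposite. The solution is unique up to a constant factor. Hence $F_j^0\,\overline{F_j^0\circ\tau}$ is a real constant. Its sign is given by the parity of the total winding number over one disc from each pair, which is even by the definition of a state. So we can make the constant equal to $1$.

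Then $(F_j^0)^{\pm1}$ is tame by Lemma \ref{lem:tw}(1). The required bounds for $\Re y_j^0$ follow from Lemma \ref{lem:tw}(2) and \eqref{eq:crude}. The remaining choices are the phase of $F_j^0$ and the branch of $y_j^0$ on the disc containing $\zeta_{\eta_j}$. They form a connected set, because a full turn of the phase shifts the branch by $2\pi i$.

\begin{proposition}\label{prop:glue}
For large $R$ and each choice of phases and branches, there are unique
\[
e\approx0,\qquad \phi=\log(F/F^0)\approx0,\qquad \nu\approx\eta^0,\qquad y\approx y^0,
\]
with $e(0)+e(\infty)=\phi(0)+\phi(\infty)=0$, such that $\nabla(e,F)$ has the coordinates \eqref{eq:model} on all annuli. They define a real family over $\C P^1$, which depends continuously on all parameters. The set $\cS$ of these families is connected. It does not change if discs are enlarged, or if discs carrying the discrete data of the twistor line are added or omitted.
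\end{proposition}

\begin{proof}
By \eqref{eq:ext}, \eqref{eq:model} and \eqref{eq:F0}, the equations have the form
\[
e-(\nu-\eta^0)\approx0,\qquad \phi-(y-y^0)\approx O\big(R^C(\|e\|+\|\nu-\eta^0\|)\big).
\]
By Laurent decomposition, the left hand sides define an isomorphism onto the bounded holomorphic functions on the annuli, with uniformly bounded inverse. We obtain a fixed point problem for a holomorphic map. For large $L$ it sends the ball
\[
\|e\|,\|\nu-\eta^0\|\leq R^{-3L},\qquad \|\phi\|,\|y-y^0\|\leq R^{-L}
\]
into a much smaller concentric ball. By the Cauchy estimates it has a unique fixed point, which is negligible and continuous in the parameters. It is real by uniqueness. Equality of the coordinates means that the exterior family and the fillings are conjugate on the annuli, so they glue.

If discs are enlarged or added, the old solution restricts to the smaller set $\Omega$. By Lemma \ref{lem:int} it is given by our formulas on the new discs, and its discrete data are determined by winding numbers. As $e$ and $\nu-\eta^0$ are negligible, $(F,y)$ solves \eqref{eq:F0} up to a factor $\approx1$. So it is the new solution for some phases and branches. Turning the phases, we see that all of these occur.
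\end{proof}

The fixed point argument used nothing about the fillings except \eqref{eq:model} and the tameness of $(F^0)^{\pm1}$.

We parametrise $(q,\theta)$ by a point $q_0\in\cQ$ off the walls and a vector $\beta\in\C^n$, putting $Z_j=R\ell_j(q_0)-\frac i2\Re\beta_j$ and $\theta_j=\Im\beta_j$. In the coordinate $w$ with $\lambda=-ie^{iw/2R}$ we have
\begin{equation}\label{eq:micro}
\eta_j^0=\ell_jw+\beta_j+O(1/R).
\end{equation}
So a charge $\chi$ has one zero near $-i$, at $w=-\beta_\chi/\ell_\chi+O(1/R)$. For large $R$, admissibility is therefore guaranteed by an open condition on $(q_0,\beta)$, and we call $(q_0,\beta)$ admissible if this condition holds. We say that two sets $\cS$ are \emph{joined} if, for all large $R$, they lie in a common connected set of real families.

\begin{lemma}\label{lem:move}
For a fixed state, the sets $\cS$ at any two admissible points $(q_0,\beta)$ are joined.
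\end{lemma}

\begin{proof}
The zero of $\eta_j$, or of a flipped charge, meets the zero of another charge only on a locally finite union of submanifolds of real codimension two. So within a chamber we can move along a compact admissible path and apply Proposition \ref{prop:glue}.

It remains to cross a wall at a point $\ell^*$ which lies on no other wall. Take a small real vector $\ell'$ transverse to the wall. By Lemma \ref{lem:Z} we can follow the half circle
\[
Z=R(\ell^*+e^{i\vartheta}\ell'),\qquad 0\leq\vartheta\leq\pi,
\]
on which $q$ has simple zeros. We keep $\theta$ fixed, and generic for both end points. For two charges, $\Im(Z_{\chi'}\bar Z_\chi)$ is a constant multiple of $R^2\sin\vartheta$. If the constant is zero, \eqref{eq:value} does not depend on $\vartheta$. Otherwise the real part of \eqref{eq:value} is large unless $\sin\vartheta=O(1/R)$, and in that case the imaginary part is within $O(1/R)$ of its value at an end point. Thus the whole half circle is admissible, uniformly in $R$.
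\end{proof}

\subsection{Changing the state}
Let $\varsigma=\epsilon_2\eta_2+\epsilon_3\eta_3\pm\pi i$, so that $\eta_1+\varsigma$ and $\eta_1-\varsigma$ are pants charges. The two sheets of $\hat D$ are connected by a thin neck. We now push the two points at which $Y$ is reducible through this neck.

\begin{proposition}\label{prop:trans}
Fix a chamber, and consider a state with $k_1\geq1$. Suppose that the invariant lines at the zeros of $\eta_1\pm\varsigma$ near $-i$ both have $\epsilon_1=1$. Then this state is joined to the one in which $k_1$ is lowered by $1$ and both lines have $\epsilon_1=-1$.
\end{proposition}

\begin{proof}
In \eqref{eq:micro}, let $b$ be the value of $\varsigma$ at the zero of $\eta_1$. Choose a generic point of the hyperplane $b=0$, and vary $b$ in a small transverse disc. The three zeros then lie in a disc $D$ of type (T). Put $m=m_1^0+k_1\geq2$.

\emph{The fillings.} We drop the index $1$ from $\eta_1,\nu_1,x_1,y_1$, and evaluate $\varsigma$ on $\nu_2,\nu_3$. Let $A,B$ be small parameters such that $c=AB\neq0$ is negligible. Define $\lambda_0,\lambda_1\in D$ and a number $o$ by
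\[
\nu(\lambda_0)=0,\qquad \nu(\lambda_1)=\tfrac12(A+B),\qquad o=\tfrac12(A-B)-\varsigma(\lambda_1).
\]
Put $\tilde\varsigma=\varsigma+o$. The function $(\nu+\tilde\varsigma)(\nu-\tilde\varsigma)-c$ vanishes at $\lambda_1$ and has one further zero $\lambda_2$. Consider the points $(\lambda_1,\eta=\tilde\varsigma)$ and $(\lambda_2,\eta=-\tilde\varsigma)$ of $\hat D$. Their $\xi$-coordinates are $A$ and $\upsilon A$, where
\[
\upsilon=-\frac{(\nu-\tilde\varsigma)[\lambda_1,\lambda_2]}{(\nu+\tilde\varsigma)[\lambda_1,\lambda_2]}
\]
is a quotient of divided differences. Off the walls, $\upsilon^{\pm1}$ is bounded. With $\varphi=(y-y(\lambda_0))/\nu$ we set
\begin{equation}\label{eq:modelT}
x=\frac{\Upsilon\,\xi^{2m}}{(\xi-A)(\xi-\upsilon A)}\,e^{y(\lambda_0)+\eta\varphi},
\end{equation}
where $\Upsilon$ is the unit on $D$, bounded above and below, with
\[
\Upsilon^2=4\upsilon\,\frac{(\nu-\nu(\lambda_1))(\nu-\nu(\lambda_2))}{\eta^2-\tilde\varsigma^2}\cdot\frac{(\eta^2-\varsigma^2)H'}{H}.
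\]
For $j=2,3$ we set $x_j=e^{y_j}/(\lambda-\lambda_2)$ if $\epsilon_j=1$, and $x_j=e^{y_j}/(\lambda-\lambda_1)$ otherwise. The other coordinates are as in \eqref{eq:modelH}. We claim that these formulas define a filling if
\begin{equation}\label{eq:obs}
o=0,\qquad o':=y(\lambda_0)+(m-1)\log A+m\log B=0 .
\end{equation}

If $o=0$, the zeros of $H$ are $\lambda_1$ and $\lambda_2$. Diagonalise $M_2$ and put one zero into each off-diagonal entry of $M_1$, in such a way that $M_2$ acts by $e^{\epsilon_2\nu_2}$ on the invariant line at $\lambda_2$. This gives the stated poles of $x_2$ and $x_3$. Since $c\neq0$, $M_1$ is nowhere central, and $W$ vanishes on $\hat D$ exactly at $\xi=A$ and $\xi=\upsilon A$. The identity $(\xi-A)(c/\xi-A)=-2A(\nu-\nu(\lambda_1))$, its analogue for $\upsilon A$, and $o'=0$ show that $x(\xi)x(c/\xi)=H'/H$.

So the quotient $f$ of \eqref{eq:modelT} by the twist coordinate of any gluing is a unit with $f(\xi)f(c/\xi)=1$. Its values $\pm1$ at the branch points do not change when we deform $(A,B)$, adding constants to $\nu_3$ and $y$ to preserve \eqref{eq:obs}. For $|B|\ll|A|$ the two poles are far from the branch points. There the proof of Lemma \ref{lem:int} shows that both values are $1$, for the right sign of $\Upsilon$. Thus \eqref{eq:normone} holds, and the claim follows.

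\emph{Solving the equations.} For fixed $(b,A,B)$ our formulas satisfy \eqref{eq:model}, whether or not \eqref{eq:obs} holds. Fix the phases by $F^0_j(0)>0$. The proof of Proposition \ref{prop:glue} gives a real solution of the matching equations, and $o,o'$ become continuous functions of $(b,\log A,\log B)$. Let $|A|,|B|\leq\varepsilon$, where $\varepsilon\ll r$ is a constant. Then
\[
o=-b+O(\varepsilon),\qquad y(\lambda_0)=G(b)+O(1).
\]
Here $G(b)$ is the value of $y^0(\lambda_0)$ for $A=B=0$. It is continuous, and $\Re G\geq R/C$ by Lemma \ref{lem:tw}(2). For $p\in[0,1]$ and bounded $l\in\C$, define $\log A$ and $\log B$ as the affine functions of $p$ with
\[
(m-1)\log A+m\log B=l-G(b),\qquad \log A|_{p=0}=\log B|_{p=1}=\log\varepsilon .
\]
Then $|A|,|B|\leq\varepsilon$, $AB$ is negligible, and $o'=l+O(1)$. For every $p$, the map $(b,l)\mapsto(b+o,\,l-o')$ sends a polydisc $|b|\leq C\varepsilon$, $|l|\leq C$ into itself. Browder's theorem \cite{Br} states that a continuous family of self-maps of a compact convex subset of Euclidean space, parametrised by $[0,1]$, has a connected set of fixed points meeting both ends. We obtain a connected set of real families running from $p=0$ to $p=1$.

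\emph{The ends.} At $p=0$ we have $A=\varepsilon$ and $B\approx0$. Then $|b|$ is comparable to $\varepsilon$, and the points $\lambda_0,\lambda_1,\lambda_2$ are separated. Both poles of \eqref{eq:modelT} lie on the sheet $\eta\approx\nu$, so $\epsilon_1=1$, and $x$ winds $2m$ times around $\lambda_0$. At $p=1$ we have $B=\varepsilon$ and $A\approx0$. Both poles lie on the sheet $\eta\approx-\nu$, so $\epsilon_1=-1$, and the winding number is $2m-2$. These are the data of the two states.

Finally, we check that the end points belong to the corresponding sets $\cS$. Fix the value of $b$ at $p=0$. By \eqref{eq:micro}, $\partial o/\partial A$ is close to $\frac12(1-\ell_\varsigma/\ell_1)\neq0$. So \eqref{eq:obs} determines $A$ and $\log B$ as holomorphic functions of the $\nu_j$ and $y$. After this substitution, \eqref{eq:model} still holds, and the solution is unique for given phases and branches. The members of $\cS$, constructed with three small discs in place of $D$, have the same pants families over $D$ and the same winding numbers. Hence they have the form \eqref{eq:modelT}. As in Proposition \ref{prop:glue}, they solve the problem for $D$ and exhaust all phases and branches. So our end point is one of them. At $p=1$ we solve for $B$ and $\log A$ instead, which is possible because $m-1\geq1$.
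\end{proof}

\subsection{Singular sets of the symmetric sections}
The point $\beta=0$ is admissible for every state without flipped charges, with a single pair of discs around $\mp i$.

\begin{proposition}\label{prop:sing}
Let $\beta=0$, let all $k_j$ be even, and let no charge be flipped. Then for large $R$ the set $\cS$ contains a section $s_\rho$ whose zero set $\Gamma$ is isotopic to $\sum k_j\gamma_j$.
\end{proposition}

\begin{proof}
\emph{Step 1: symmetry.} Put $\kappa=(i+\lambda)/(i-\lambda)$ and $D=\{|\kappa|<r/R\}$. Then $\kappa(-\lambda)=1/\kappa(\lambda)$ and $2\eta_j^0=8iZ_j\kappa/(1-\kappa^2)$. We rescale $\xi$ and $c$ to $\hat\xi=\xi/(8iZ_j)$ and $\hat c=c/(8iZ_j)^2$. For $|\lambda|=1$ the twistor line has Fuchsian monodromy \cite{Hi87}, so $\eta_j^2>0$ there. Hence its constant $\hat c_0$ is positive.

Choose $F_j^0(0)>0$. Then $F_j/\kappa^{2k_j}\approx1$ and $\hat c^{\,m}/\hat c_0^{\,m^0}\approx1$, and we take the branch for which $\arg\hat c\approx0$. The symmetry of Lemma \ref{lem:ext} sends this solution to one with the same phases and with $c$ replaced by $\bar c$. By uniqueness the solution is symmetric, and $\hat c>0$. As $k_j$ is even, $F_j$ has a square root which is again real and symmetric. So over $\Omega$ we have a family of $\SL(2,\C)$-connections, with the structures $\iota$ and $\cJ$ of the twistor line.

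For $z\in\Sigma$, the extension of this family over $D$ is described by a lattice $\Lambda_z$. By this we mean a free $\cO(D)$-module of rank two of $\C^2$-valued functions on the annulus. The lattices are related by parallel transport, and they are determined up to a common scalar function. The lattice over $-D$ is $\iota\Lambda_z$. We must verify condition (3) of regularity and locate the zeros of \eqref{eq:rhodef}.

\emph{Step 2: near the critical graph.} Let $z$ have distance at most $\delta R$ from the critical graph in the metric $|q|$. On $D$, the pants monodromies $M_1,M_2$ of the twistor line at $z$ are $O(e^{C\delta R})$. The basis $1,M_1,M_2,M_1M_2$ of the matrix algebra has determinant $\pm H$. So the matrix units are combinations of these four matrices, with holomorphic coefficients $O(e^{C\delta R})$.

The same combinations of the monodromies of our solution preserve $\Lambda_z$. On the annulus they differ from the matrix units by $O(e^{-aR})$, where $a>0$ does not depend on $\delta$ if $\delta$ is small. The traces of their products satisfy the same estimate on all of $D$. Take a spectral projection of the first one, and use it to compress and rescale the others. This produces exact matrix units in $\operatorname{End}\Lambda_z$. Hence $\Lambda_z$ is a scalar multiple of $U_z\cO(D)^2$, with $U_z=1+O(e^{-aR})$ and $\det U_z=1$.

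We normalise the scalar to be $1$ at one such point. Then all $\Lambda_z$ have trivial determinant, so $\Lambda_z=U_z\cO(D)^2$ at all such points. We obtain a bundle $\cV$ to which $\iota$ and $\cJ$ extend, and conditions (1) and (2) hold. Near the critical graph $\cV_z$ is trivial.

\emph{Step 3: entering a cylinder.} Consider one cylinder, with $k=k_j$ and $Z=Z_j$. Use the flat coordinate $z=z_1+iz_2$, so that the left end of the cylinder is the upper one. The twistor line is given by a solution $u>0$ of $\Delta u=8\sinh2u$. In a unitary frame the $dz_1$-component of its connection is
\[
\begin{pmatrix}\frac i2\partial_2u&\lambda^{-1}e^{-u}+\lambda e^{u}\\ \lambda^{-1}e^{u}+\lambda e^{-u}&-\frac i2\partial_2u\end{pmatrix}.
\]
The eigenvectors of the limiting connection are $v_\pm=(1,\mp1)/\sqrt2$, and $\iota v_\pm=v_\mp$.

Let $z_0$ lie on the horizontal circle at distance $\delta R$ from the upper end. By the comparison principle, $u$ is bounded above and below by positive constants at distance $1$ from a zero of $q$. Harnack's inequality gives $u\geq e^{-C\delta R}$ and $|du|\leq Cu$ on our circle, where $u$ is also negligible. The mean of $u$ over horizontal circles is convex in $z_2$, and for small $\delta$ it is smaller in the middle of the cylinder. Therefore $\oint\partial_2u\,dz_1>0$, and
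\[
I=\oint(\tfrac12\partial_2u+2\sinh u)\,dz_1>0
\]
is comparable to $\oint u\,dz_1$.

Let $M$ be the monodromy along this circle. The $v_-$-component of $Mv_+$ is $O(I)$ for $|\kappa|\leq1/R$, and it equals $-iI+O(I^2)$ at $\kappa=0$. For small $r$ it is therefore comparable to $I$ on all of $D$. Choose $\delta$ so small that $e^{-aR}/I$ is negligible. Then the same statements hold for our solution in the frame $U_{z_0}$. So $U_{z_0}v_+$ generates $\Lambda_{z_0}$ over $\cO(D)[M]=\cO(\hat D)$.

Decompose this vector into eigenvectors $\psi^++\psi^-$, and transport them along the cylinder using \eqref{eq:pert}. We find
\begin{equation}\label{eq:lattice}
\Lambda_z=U_zE_z\big\{f(\hat\xi)\,v_++A_z\hat\xi^{-1}f(\hat c/\hat\xi)\,v_-\ :\ f\in\cO(\hat D)\big\}.
\end{equation}
Here $U_z\approx1$, $E_z$ is a diagonal unit on $D$ with $E_z^{\pm1}$ bounded and $E_z=1$ at $\kappa=0$, and
\[
A_z=\frac{I}{8Z}\,e^{4\Im(z-z_0)}>0 .
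\]
This holds down to distance $\delta R$ from the lower end. The errors remain negligible after differentiation in $z$.

\emph{Step 4: crossing the cylinder.} For $d\in\Z$ and $t\in\C$ let
\[
\Lambda(d,t)=\{\kappa^{-d}f_1v_++\kappa^{d-1}f_2v_-\ :\ f_1,f_2\in\cO(D),\ f_2(0)=tf_1(0)\}.
\]
This family extends to $t=\infty$, with $\Lambda(d+1,\infty)=\Lambda(d,0)$, and its members are otherwise distinct. Choose $d$ such that $t=A_z\hat c^{-d}$ lies between $\hat c^{2/3}$ and $\hat c^{-2/3}$; then $d$ is bounded. In \eqref{eq:lattice} use the basis $f=\hat\xi^{-d},\ \hat c\,\hat\xi^{-d-1}/t$ if $t\leq1$, and the basis $f=\hat\xi^{-d}/t,\ \hat\xi^{1-d}$ if $t\geq1$. This shows that $\Lambda_z$ equals $\Lambda(d,t)$ up to a matrix $\approx1$.

For the bundle defined by $\Lambda(d,t)$ and $\iota\Lambda(d,t)$, the invariant sections are the multiples of
\[
\kappa^{-d}(1+t\kappa)\,v_++\kappa^{d}(1+t/\kappa)\,v_- .
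\]
At $\lambda=0$ and $\lambda=\infty$ this section equals $v_++v_-$ times $1+t$ and $(-1)^d(1-t)$ respectively. Since $t>0$, condition (3) holds, uniformly for $t\in[0,\infty]$. So our section is regular, and by \eqref{eq:rhodef}
\[
\rho\approx(-1)^d\,\frac{1-t}{1+t}
\]
together with first derivatives. At the upper end, $\Lambda_z$ is close to $\Lambda(0,0)$. At the lower end, Step 2 and the twist $F^{1/2}$ show that it is close to $\diag(\kappa^{-k},\kappa^k)\cO(D)^2=\Lambda(k,0)$. As $A_z$ is monotone, $t$ passes through $1$ exactly once for each $d=1,\dots,k$. Hence $\rho$ vanishes on exactly $k$ curves in this cylinder, all parallel to its core.
\end{proof}

\section{Components of grafting sections}

We first combine the preceding results into two relations between multicurves.

\begin{proposition}\label{prop:rel}
Let $Y$ be a pair of pants of $\cP$ with distinct boundary curves $\gamma_1,\gamma_2,\gamma_3$. Let $\cC$ be any multicurve supported on $\cP$, possibly empty.
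\begin{enumerate}
\item If $\cQ$ contains a point with $\ell_1=\ell_2+\ell_3$, then $\cC+\gamma_1\sim\cC+\gamma_2+\gamma_3$.
\item If $\cQ$ also contains a point with $\ell_2=\ell_1+\ell_3$, then $\cC+\gamma_1\sim\cC+\gamma_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write a state as a formal sum, with $\langle j\rangle$ for one unit of $k_j$ and $[\chi]=[-\chi]$ for a flipped charge. By Propositions \ref{prop:sing} and \ref{prop:down}, the state $\sum2n_j\langle j\rangle$ is connected to a grafting section of $\sum n_j\gamma_j$. By Remark \ref{rem:lift} it suffices to join the relevant states, and by Lemma \ref{lem:move} we may change the chamber at any time. Only finitely many steps occur, so one large $R$ serves for all of them.

By Lemma \ref{lem:tw}(3), the invariant line of the twistor line at the zero of $\pm\chi$ near $-i$ has the type of the charge with $\ell_\chi>0$. Hence Proposition \ref{prop:trans}, applied to any boundary curve $\gamma_j$ of $Y$, gives the moves
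\begin{align}
\langle j\rangle&\ \longleftrightarrow\ [\varsigma+\eta_j]+[\varsigma-\eta_j]&&\text{if }|\ell_\varsigma|<\ell_j,\label{eq:R1}\\
\langle j\rangle+[\varsigma-\eta_j]&\ \longleftrightarrow\ [\varsigma+\eta_j]&&\text{if }\ell_\varsigma>\ell_j .\label{eq:R2}
\end{align}
The rest of the state is arbitrary, provided that it contains neither of the two charges involved.

(1) By Lemma \ref{lem:Z} there are chambers on both sides of the wall. Start where $\ell_1>\ell_2+\ell_3$. Apply \eqref{eq:R1} with $j=1$ and $\varsigma=\eta_2-\eta_3\pm\pi i$, and then \eqref{eq:R2} with $j=2$ and $\varsigma=\eta_1-\eta_3\pm\pi i$:
\begin{align*}
2\langle1\rangle&\ \longrightarrow\ \sum_\pm\big([\eta_1+\eta_2-\eta_3\pm\pi i]+[\eta_1-\eta_2+\eta_3\pm\pi i]\big)\\
&\ \longrightarrow\ 2\langle2\rangle+\sum_\pm\big([\eta_1-\eta_2-\eta_3\pm\pi i]+[\eta_1-\eta_2+\eta_3\pm\pi i]\big).
\end{align*}
Now cross the wall, so that $|\ell_1-\ell_2|<\ell_3$. The move \eqref{eq:R1} with $j=3$ and $\varsigma=\eta_1-\eta_2\pm\pi i$ turns the last state into $2\langle2\rangle+2\langle3\rangle$.

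(2) Where $\ell_1>\ell_2+\ell_3$, apply \eqref{eq:R1} with $j=1$ and with $\varsigma=\eta_2+\eta_3+\pi i$ and $\varsigma=\eta_2-\eta_3-\pi i$. This turns $2\langle1\rangle$ into the sum of the four terms
\[
[\eta_1\pm\eta_2\pm(\eta_3+\pi i)] .
\]
This sum is symmetric in the indices $1$ and $2$. So it is also joined to $2\langle2\rangle$, in a chamber where $\ell_2>\ell_1+\ell_3$.
\end{proof}

Call a pants decomposition \emph{loop-free} if each of its pairs of pants has three distinct boundary curves. Let $\cR_g$ be the space of pairs $(\Sigma,s)$, where $\Sigma$ lies in Teichm\"uller space and $s\in\cR(\Sigma)$. We come to the main result.

\begin{theorem}\label{MT}
Let $g\geq3$.
\begin{enumerate}
\item On every Riemann surface of genus $g$ there are infinitely many loop-free pants decompositions $\cP$ with the following property. The boundary of each pair of pants can be labelled so that
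\[
\cC+\gamma_1\sim\cC+\gamma_2+\gamma_3
\]
for all $\cC$ supported on $\cP$. In particular, there is no bound on the number of multicurves whose grafting sections share a component of $\cR(\Sigma)$.
\item There is $\varepsilon_g>0$ with the following property. Let $\cP$ be a loop-free pants decomposition whose curves have hyperbolic length less than $\varepsilon_g$. Then one component of $\cR(\Sigma)$ contains the grafting sections of all non-empty multicurves supported on $\cP$, for all spin structures.
\item One component of $\cR_g$ contains the grafting sections of all non-empty multicurves, for all Riemann surfaces and all spin structures.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $a\in H^1(\Sigma,\R)$ let $\omega_a$ be the holomorphic $1$-form with $[\Im\omega_a]=a$. Suppose that $a$ is integral, and that the map $\Im\int\omega_a\colon\Sigma\to\R/\Z$ has $2g-2$ distinct critical values. Then every singular component of a level set is a figure eight, and its neighbourhood is a pair of pants. So $\omega_a^2$ lies in $\cQ$ for a pants decomposition $\cP$, and it lies on a wall for every pair of pants. The decomposition is loop-free. Indeed, a cylinder with both ends on the same figure eight would run along both loops at one end and along only one at the other, and so have two different circumferences. Proposition \ref{prop:rel}(1) now applies.

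It remains to find such classes. Only finitely many pairs of distinct points of $\Sigma$ have a difference of order at most $4g^2$ in the Jacobian. So there is a projectively dense set of integral classes $a_0$ such that $\omega_{a_0}$ has simple zeros $p_k$, no two of which form such a pair. The characters
\[
a\mapsto\Im\int_{p_k}^{p_l}\omega_a\pmod 1,\qquad k<l,
\]
of $H^1(\Sigma,\Z)$ have kernels of index greater than $4g^2$, and there are fewer than $2g^2$ of them. Choose $a_1$ outside all the kernels. The differences of the critical values for the class $Na_0+a_1$ are
\[
N\Im\int_{p_k}^{p_l}\omega_{a_0}+\Im\int_{p_k}^{p_l}\omega_{a_1}+O(1/N).
\]
Along a suitable sequence $N\to\infty$ the first terms tend to $0$ modulo $1$. So these classes have the required property, and such classes are projectively dense. Those which give the same $\cP$ lie in a proper subspace. Hence infinitely many $\cP$ occur. The last statement follows from $N\gamma_1\sim(N-k)\gamma_1+k(\gamma_2+\gamma_3)$ for $0\leq k\leq N$.

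(2) Let $\cP$ be any pants decomposition with short curves, and let $L_j$ be the moduli of the standard collars. No embedded ring domain with core $\gamma_j$ has modulus greater than $L_j+C$ \cite{Ma}. Given $\ell\in\R^n_{>0}$, consider the Strebel differential with heights $h_j=\ell_jL_j$, and let $L_j'$ be the moduli of its cylinders. The extremal property of Strebel differentials \cite[\S20]{St} gives
\[
\sum h_j^2\,(1/L_j'-1/L_j)\leq0 .
\]
Each term is bounded below, and hence also above. So $L_j'/L_j\to1$ as the hyperbolic lengths tend to zero, and the circumferences $h_j/L_j'$ tend to $\ell_j$. We apply this to finitely many $\ell$ and use the connectedness of $\cQ$. It follows that for small $\varepsilon_g$ all three walls occur, for every pair of pants with three distinct boundary curves.

If $\cP$ is loop-free, Proposition \ref{prop:rel}(2) lets us move a unit of weight from any curve of $\cP$ to any other. Proposition \ref{prop:rel}(1) lets us change a positive total weight by one. So all non-empty multicurves on $\cP$ are equivalent.

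To treat the spin structures, let $\gamma\in\cP$ be non-separating, and let $\gamma'$ be any other simple closed curve disjoint from $\gamma$. Carry out the gluing for a pants decomposition containing both curves. By Proposition \ref{prop:glue}, no disc is needed for $\gamma'$ at a generic parameter. A full turn of the phase of the twist along $\gamma'$ is then a loop of $\PSL(2,\C)$-families. Its lift joins a section to its translate by the Poincar\'e dual of $\gamma'$. So the stabiliser in $H^1(\Sigma,\Z_2)$ of a component containing a grafting section of $\gamma$ includes the hyperplane of classes vanishing on $\gamma$. Equivalent multicurves have the same stabiliser, and $\cP$ provides two different hyperplanes. Hence the stabiliser is the whole group.

(3) Grafting sections depend continuously on $\Sigma$, so we may make the curves of any pants decomposition short. Both relations of Proposition \ref{prop:rel} therefore hold in $\cR_g$ without any condition on walls.

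Suppose that $\cC\neq0$ is supported on a decomposition in which some pair of pants has two boundary curves identified. Its third boundary curve $\gamma$ is separating. As $g\geq3$, the pair of pants on the other side of $\gamma$ has three distinct boundary curves. Use the second relation to move all weight off $\gamma$. Then replace $\gamma$, inside the adjacent four-holed sphere, by a curve which separates the two identified boundary curves. This lowers the number of pairs of pants with identified boundary curves. Repeating the step, we reach a loop-free decomposition. By (2), $\cC$ is thus equivalent to a single non-separating curve, with any spin structure.

The replacement only removes separating curves. So any two disjoint non-separating curves belong to a common loop-free decomposition, and are equivalent by (2). The graph of non-separating curves is connected \cite[\S4.1]{FM}, which finishes the proof.
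\end{proof}

\begin{remark}
The empty multicurve has to be excluded in (2), since the twistor lines form a component of $\cR(\Sigma)$ by themselves. Three questions remain open.
\begin{itemize}
\item Do all non-empty multicurves give the same component of $\cR(\Sigma)$ for one fixed $\Sigma$?
\item Does the theorem hold in genus $2$? There the two pairs of pants of a loop-free decomposition have the same charges, so Proposition \ref{prop:trans} does not apply as stated.
\item Can the connecting families be chosen inside the locus where the normal bundle is $\cO(1)^{6g-6}$? We have not computed the normal bundle along them.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBHR} F. Beck, I. Biswas, S. Heller, M. R\"oser, \emph{Geometry of the space of sections of twistor spaces with circle action}, SIGMA \textbf{22} (2026), 008.

\bibitem{BHR} I. Biswas, S. Heller, M. R\"oser, \emph{Real holomorphic sections of the Deligne--Hitchin twistor space}, Comm. Math. Phys. \textbf{366} (2019), 1099--1133.

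\bibitem{Br} F. E. Browder, \emph{On continuity of fixed points under deformations of continuous mappings}, Summa Brasil. Math. \textbf{4} (1960), 183--191.

\bibitem{CDF} G. Calsamiglia, B. Deroin, S. Francaviglia, \emph{Branched projective structures with Fuchsian holonomy}, Geom. Topol. \textbf{18} (2014), 379--446.

\bibitem{DT} P. Dorey, R. Tateo, \emph{Excited states by analytic continuation of TBA equations}, Nuclear Phys. B \textbf{482} (1996), 639--659.

\bibitem{Fa} G. Faltings, \emph{Real projective structures on Riemann surfaces}, Compositio Math. \textbf{48} (1983), 223--269.

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{GMN} D. Gaiotto, G. Moore, A. Neitzke, \emph{Wall-crossing, Hitchin systems, and the WKB approximation}, Adv. Math. \textbf{234} (2013), 239--403.

\bibitem{Go87} W. M. Goldman, \emph{Projective structures with Fuchsian holonomy}, J. Differential Geom. \textbf{25} (1987), 297--326.

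\bibitem{Go09} W. M. Goldman, \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces}, Handbook of Teichm\"uller theory II, EMS, 2009, 611--684.

\bibitem{HH} L. Heller, S. Heller, \emph{Higher solutions of Hitchin's self-duality equations}, arXiv:1801.02402.

\bibitem{He} S. Heller, \emph{Real projective structures on Riemann surfaces and new hyper-K\"ahler manifolds}, arXiv:1906.10350.

\bibitem{HSW} S. Heller, L. Schiemanowski, H. Weiss, \emph{Transgressive harmonic maps and $\mathrm{SU}(1,1)$ self-duality solutions}, arXiv:2509.09497.

\bibitem{Hi79} N. J. Hitchin, \emph{Polygons and gravitons}, Math. Proc. Cambridge Philos. Soc. \textbf{85} (1979), 465--476.

\bibitem{Hi87} N. J. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987), 59--126.

\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om, M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535--589.

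\bibitem{HN} L. Hollands, A. Neitzke, \emph{Spectral networks and Fenchel--Nielsen coordinates}, Lett. Math. Phys. \textbf{106} (2016), 811--877.

\bibitem{Ma} B. Maskit, \emph{Comparison of hyperbolic and extremal lengths}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 381--386.

\bibitem{MSWW} R. Mazzeo, J. Swoboda, H. Weiss, F. Witt, \emph{Ends of the moduli space of Higgs bundles}, Duke Math. J. \textbf{165} (2016), 2227--2271.

\bibitem{MS} T. Mochizuki, S. Szab\'o, \emph{Asymptotic behaviour of large-scale solutions of Hitchin's equations in higher rank}, arXiv:2303.04913.

\bibitem{Si92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\bibitem{Si97} C. Simpson, \emph{The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, AMS, 1997, 217--281.

\bibitem{St} K. Strebel, \emph{Quadratic differentials}, Springer, 1984.

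\bibitem{Ta} H. Tanigawa, \emph{Grafting, harmonic maps and projective structures on surfaces}, J. Differential Geom. \textbf{47} (1997), 399--419.

\end{thebibliography}

\end{document}
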